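\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathsf R}
\newcommand{\bb}{\mathsf B}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[]{The asymmetric stable matching threshold\\ on the line is $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
Colour the points of a Poisson process on the line blue with probability $\eps$ and red otherwise, and form the stable matching in which two points may be paired unless both are blue. We show that a positive density of blue points stays unmatched for every $\eps>0$. This answers, in dimension one, a question of Holroyd, Martin and Peres~\cite{HMP}. We give an explicit lower bound on this density and show that its logarithm is of order $-\eps^{-1/2}$ as $\eps\to0$. The proof adapts the interval reversal with which Sidoravicius and Tournier~\cite{ST} located the ballistic annihilation threshold.}

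\

\textit{The method comes from the papers~\cite{H,ST} on ballistic annihilation (see also~\cite{HST}), but none of their results is needed. For background on stable matchings of Poisson points, see~\cite{HPPS} and~\cite{HMP}.}

Let $\eps\in(0,1)$, and set $p=1-\eps$ and $\rho=p/\eps$. Let $\Pi$ be a Poisson process of intensity $1$ on $\R$ whose points are independently coloured red ($\rr$) with probability $p$ and blue ($\bb$) with probability $\eps$. Two points, or two colours, are \emph{compatible} unless both are blue. A \emph{matching} is a set of disjoint pairs of compatible points. We write $m(x)$ for the distance from $x$ to its partner, with $m(x)=\infty$ if $x$ has none. Following Gale and Shapley~\cite{GS}, the matching is called \emph{stable} if no two compatible points $x,z$ satisfy $|x-z|<\min(m(x),m(z))$. Almost surely there is exactly one stable matching. We study the intensity $\theta(\eps)$ of the blue points that it leaves unmatched.

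Counting shows that $\theta(\eps)>0$ if $\eps>\frac12$, and slightly below $\frac12$ as well, because some red points are used up by each other. When blue points are rare, there are more than enough red points for them. Holroyd, Martin and Peres~\cite{HMP}, who studied the model in $\R^d$, left open whether there is any choice of intensities for which all points are matched. They proved that, for fixed $\rho$, the intensity of unmatched blue points tends to $e^{-\rho}/(1+\rho)$ as $d\to\infty$. They also proved that unmatched points exist at all intensities if the Euclidean distance is replaced by a hierarchical one. To our knowledge, the question had not been answered in any fixed Euclidean dimension. We answer it for $d=1$.

\begin{theorem}\label{thm:main}
Unmatched blue points exist for every $\eps\in(0,1)$. More precisely,
\[\theta(\eps)\ \ge\ \exp\big(-2\sqrt\rho\,\arctan\sqrt\rho\,\big)\ >\ e^{-\pi\sqrt\rho}.\]
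Moreover, there is an absolute constant $c>0$ such that, for all $\eps\le\frac12$,
\[\theta(\eps)\ \le\ e^{-c\sqrt\rho}.\]
\end{theorem}

For small $\eps$, the line therefore leaves far more points unmatched than the high-dimensional formula would suggest.

If a pair at distance $t$ is removed at time $t$, the model becomes an annihilating system in which blue points play the part of the stationary particles of ballistic annihilation. As in~\cite{H}, we cut the half-line at the first point that reaches the origin. The key step of~\cite{ST} is to reverse the interval between two particles that destroy each other, so that their roles are exchanged. Here, this reversal shows that one function $w$ governs both the rate at which a blue point is taken by a red one and the rate at which it becomes shielded by another blue one.

Section~\ref{sec:identities} derives the resulting identities. In Section~\ref{sec:lower} they are turned into an inequality that can be solved explicitly, which gives the lower bound. Section~\ref{sec:upper} uses a priori estimates to control what was lost in that inequality, which gives the upper bound.

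\section{Renewal identities}\label{sec:identities}

A \emph{configuration} is a locally finite set of coloured points. It is \emph{generic} if distinct pairs of points are at distinct distances and there is no descending chain, that is, no infinite sequence of points $(x_i)$ with $|x_i-x_{i+1}|$ strictly decreasing. The process $\Pi$ is almost surely generic~\cite{HM}. It stays so if we add finitely many fixed points with distinct mutual distances. All configurations below are assumed generic, together with any endpoints added to them.

A generic configuration has a stable matching~\cite{HPPS,HMP}: declare a compatible pair matched when no shorter pair sharing a point with it is matched. This recursion is well founded because there is no descending chain.

We need uniqueness in a truncated form. For $t\in(0,\infty]$, call a matching \emph{$t$-stable} if all its pairs are shorter than $t$ and no compatible $x,z$ satisfy $|x-z|<\min(m(x),m(z),t)$. The pairs shorter than $t$ of the stable matching form a $t$-stable matching, and there is no other. Indeed, suppose that two $t$-stable matchings have $m(x_1)<m'(x_1)$. Then the partner $x_2$ of $x_1$ in the first has $m'(x_2)<m(x_2)$, and iterating produces a descending chain. This argument also applies on a circle.

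Let $\omega$ be a configuration in $(0,\infty)$, endowed with its own stable matching. For $h\ge0$, with $\min\emptyset=\infty$, let
\[\tau_\rr(\omega)\defeq\min\{x\in\omega: m(x)>x\},\qquad
\tau_\bb^h(\omega)\defeq\min\{x+h: x\in\omega\text{ red},\ m(x)>x+h\},\]
and let $\tau_\bb\defeq\tau_\bb^0$. Thus $\tau_a$ is the first point that would accept a newcomer of colour $a$ placed at $0$, and $\tau_\bb^h$ is the corresponding distance for a blue newcomer at $-h$. We have $\tau_\rr\le\tau_\bb$, and $\tau_\bb^h$ is nondecreasing in $h$. We write $\omega^y=\{x-y:x\in\omega,\ x>y\}$ for the configuration seen to the right of $y$. Taking $\omega=\Pi\cap(0,\infty)$, we set
\[r(t)\defeq\P(\tau_\rr>t),\qquad b(t)\defeq\P(\tau_\bb>t),\qquad F_T(t,h)\defeq\P(\tau_\rr>t,\ \tau_\bb^h>T),\]
and $b(\infty)\defeq\P(\tau_\bb=\infty)$. Note that $e^{-t}\le r(t)\le b(t)$, and that
\begin{equation}\label{eq:mono}
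F_T(t,h)\text{ is nonincreasing in $t$ and nondecreasing in $h$.}
\end{equation}

Finally, let $a,a'$ be compatible colours. A configuration in $(0,y)$ is an \emph{$aa'$-block} if, after adding a point of colour $a$ at $0$ and a point of colour $a'$ at $y$, these two points are partners. Removing a matched pair preserves stability, so this is equivalent to the following condition on the stable matching of the configuration alone:
\begin{equation}\label{eq:block}
\begin{aligned}
m(z)&<z&&\text{for every $z$ compatible with $a$},\\
m(z)&<y-z&&\text{for every $z$ compatible with $a'$}.
\end{aligned}
\end{equation}
Let $v(y)$ be the probability that $\Pi\cap(0,y)$ is an $\rr\rr$-block, and $w(y)$ the probability that it is a $\bb\rr$-block. The aim of this section is the following.

\begin{proposition}\label{prop:identities}
We have $\theta(\eps)=\eps\, b(\infty)^2$, and the red points $x\in\Pi$ with $m(x)>t$ have intensity $p\,r(t)^2$. Furthermore, for all $0\le t\le T<\infty$,
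\begin{align}
b(t)&=1-p\int_0^t w(y)r(y)\,dy,\label{eq:b}\\
r(t)&=1-\int_0^t\big(p\,v(y)r(y)+\eps\, w(y)b(y)\big)\,dy,\label{eq:r}\\
F_T(t,0)&=r(T)+\eps\int_t^T w(y)\Big(b(T)+p\int_y^T w(s)F_T(s,y+s)\,ds\Big)dy.\label{eq:F}
\end{align}
\end{proposition}

The first two lemmas say that a point separates the line for as long as it is unmatched. With a single colour, this independence underlies the coarsening model solved in~\cite{BDG}.

\begin{lemma}\label{lem:split}
Let $x$ be a point of colour $a$ in a configuration $X\subset\R$, and let $X^\pm=\{|z-x|:z\in X,\ \pm(z-x)>0\}$. Then
\[m(x)=\min\big(\tau_a(X^-),\tau_a(X^+)\big).\]
If this is infinite, the stable matching of $X$ is the union of those of the two sides of $x$.
\end{lemma}

\begin{lemma}\label{lem:first}
Let $\omega\subset(0,\infty)$ have a point of colour $a'$ at $y$, and let $a$ be compatible with $a'$. Then $\tau_a(\omega)=y$ if and only if $\omega\cap(0,y)$ is an $aa'$-block and $\tau_{a'}(\omega^y)>y$.
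\end{lemma}

The next lemma describes a pair that lies in front of the origin without harming a blue point there.

\begin{lemma}\label{lem:glue}
Let $\omega\subset(0,\infty)$ have a point of colour $a$ at $y$ and a red point at $y+s$, where either $a=\bb$ and $y<s$, or $a=\rr$ and $0<s<y$. Assume that $\omega\cap(0,y)$ is an $\rr a$-block, that $\omega^y\cap(0,s)$ is an $a\rr$-block, and that $\tau_\rr(\omega^{y+s})>s$. Then $y$ and $y+s$ are partners in $\omega$, and
\[\tau_\bb(\omega)=\tau_\bb^{y+s}(\omega^{y+s}).\]
\end{lemma}

The last one is the counterpart of the reversal in~\cite[Lemma 2]{ST}.

\begin{lemma}\label{lem:rev}
The probability that $\Pi\cap(0,y)$ is an $\rr\bb$-block equals $w(y)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:identities}]
We use the Mecke formula~\cite[Theorem 4.4]{LP}: the expectation of a sum over $n$-tuples of distinct points of $\Pi$ is obtained by adding $n$ points to $\Pi$ and integrating over their positions and colours. We also use the independence of $\Pi$ on disjoint intervals. The two intensities then follow from Lemma~\ref{lem:split}, and \eqref{eq:b} and \eqref{eq:r} follow from Lemmas~\ref{lem:first} and~\ref{lem:rev}.

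To prove~\eqref{eq:F}, let $\omega=\Pi\cap(0,\infty)$ and write
\[F_T(t,0)-r(T)=\P(t<\tau_\rr\le T<\tau_\bb).\]
On this event, the point at $\tau_\rr$ is blue. By Lemma~\ref{lem:first}, a blue point $y\in(t,T]$ equals $\tau_\rr(\omega)$ exactly when $\omega\cap(0,y)$ is an $\rr\bb$-block and $s\defeq\tau_\bb(\omega^y)>y$. Assuming this, we determine when $\tau_\bb(\omega)>T$.

Suppose that $s=\infty$. By~\eqref{eq:block} and Lemma~\ref{lem:split}, the point $y$ is unmatched and its two sides are matched separately. A red point $z$ then has $m(z)<z$ if $z<y$, and $m(z)\le z-y$ if $z>y$. Hence $\tau_\bb(\omega)=\infty$.

Suppose that $s<\infty$. By Lemma~\ref{lem:first}, the equality $\tau_\bb(\omega^y)=s$ means that $y+s$ is a red point, that $\omega^y\cap(0,s)$ is a $\bb\rr$-block, and that $\tau_\rr(\omega^{y+s})>s$. Lemma~\ref{lem:glue} gives $\tau_\bb(\omega)=\tau_\bb^{y+s}(\omega^{y+s})$, which automatically exceeds $T$ if $s>T$.

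Altogether, the blue point and the block to its left contribute $\eps\,w(y)\,dy$, by Lemma~\ref{lem:rev}. The configuration $\omega^y$ contributes $b(T)$ from the case $s\in(T,\infty]$, and $p\,w(s)F_T(s,y+s)\,ds$ for $s\in(y,T]$. This is~\eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $t$ denote the minimum. Take the $t$-stable matching on each side of $x$, and leave $x$ unmatched. By the definition of $t$, every $z$ compatible with $x$ such that $|z-x|<t$ has $m(z)\le|z-x|$. If $z<x<z'$ are compatible and $z'-z<t$, then one of them is red, hence compatible with $x$, and so $\min(m(z),m(z'))<z'-z$. We have therefore built the $t$-stable matching of $X$. This concludes the proof if $t=\infty$.

Otherwise, $x$ and the point $z$ that realizes the minimum are both unmatched in it. In the stable matching of $X$ we thus have $m(x),m(z)\ge t=|x-z|$. Stability and genericity force $x$ and $z$ to be partners.
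\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Let $X$ be $\omega$ with a point of colour $a$ added at $0$. By Lemma~\ref{lem:split} at $0$, we have $\tau_a(\omega)=y$ if and only if $0$ and $y$ are partners in $X$, that is, $m(y)=y$. By Lemma~\ref{lem:split} at $y$, we have $m(y)=\min(\sigma,\tau_{a'}(\omega^y))$, where $\sigma$ is the value of $m(y)$ in the configuration $X\cap[0,y]$. Now $\sigma=y$ is the definition of a block, and $\tau_{a'}(\omega^y)\ne y$ by genericity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Match $y$ with $y+s$. Give each of the intervals $I_1=(0,y)$, $I_2=(y,y+s)$ and $I_3=(y+s,\infty)$ its own stable matching. To see that the result is stable, consider compatible points $z<z'$ that are not partners and do not lie in the same interval.
\begin{itemize}
\item If $z\in I_2$, then $m(z)<y+s-z\le z'-z$ by~\eqref{eq:block}.
\item If $z=y$ and $z'\in I_2$, then $m(z')<z'-y$ by~\eqref{eq:block}.
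\item Let $z\in\{y,y+s\}$ and $z'\in I_3$. If $z'-y-s\ge s$, then $m(z)=s\le z'-z$. Otherwise $m(z')\le z'-y-s$, since $\tau_\rr(\omega^{y+s})>s$.
\item If $z\in I_1$ is compatible with $a$, then $m(z)<y-z\le z'-z$.
\item If $z\in I_1$ is not compatible with $a$, then $z$ and $y$ are blue, $z'$ is red and $y<s$. For $z'\in I_2$ we have $m(z')<z'-y$. For $z'\ge y+s$ we have $m(z)<z<s<z'-z$.
\end{itemize}
This is therefore the stable matching of $\omega$. Every red point $z\le y+s$ has $m(z)<z$ in it. For $z\in I_1\cup I_2$ this follows from~\eqref{eq:block}, for $z=y+s$ it is clear, and if $y$ is red it is the assumption $s<y$. Only points of $I_3$ can thus contribute to $\tau_\bb(\omega)$, which gives the formula.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rev}]
The map $z\mapsto y-z$ preserves distances and the law of $\Pi\cap(0,y)$. It swaps the endpoints, so it is a bijection between $\rr\bb$-blocks and $\bb\rr$-blocks.
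\end{proof}

\section{Survival of blue points}\label{sec:lower}

Let $W(t)\defeq\int_0^t w(y)\,dy$ and $k\defeq\sqrt{\eps p}$. We do not know $w$ explicitly, but it will enter only as a change of time. The lower bound of Theorem~\ref{thm:main} comes from the following inequality.

\begin{proposition}\label{prop:ineq}
For all $T\ge0$,
\[r(T)\cosh\big(kW(T)\big)+\rho^{-1/2}\,b(T)\sinh\big(kW(T)\big)\ \le\ b(T).\]
In particular, $\sinh(kW(T))<\sqrt\rho$ and $\eps W(T)<1$.
\end{proposition}

\paragraph{\bf Remark.} Positivity of $\theta$ alone needs less. Since $F_T(0,0)=b(T)$, identity~\eqref{eq:F} gives $b(T)\ge\eps W(T)b(T)$, so $W\le1/\eps$. As $r\le b$, identity~\eqref{eq:b} then gives $b(\infty)\ge e^{-\rho}$. The first step concerns $\rr\bb$-blocks and the second $\bb\rr$-blocks, and it is the reversal that links them.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
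Define $x_*$ by $\sinh x_*=\sqrt\rho$, so that $\cosh x_*=\sqrt{1+\rho}=\eps^{-1/2}$. By~\eqref{eq:b}, Proposition~\ref{prop:ineq} and the substitution $x=kW(t)$,
\begin{align*}
-\log b(T)=p\int_0^T w(t)\frac{r(t)}{b(t)}\,dt
&\le\sqrt\rho\int_0^{kW(T)}\frac{1-\rho^{-1/2}\sinh x}{\cosh x}\,dx.
\end{align*}
We have $kW(T)<x_*$, and the integrand is nonnegative on $[0,x_*]$. Hence
\[-\log b(T)\le\sqrt\rho\,\arctan(\sinh x_*)-\log\cosh x_*=\sqrt\rho\,\arctan\sqrt\rho+\tfrac12\log\eps.\]
It remains to let $T\to\infty$ and to use $\theta(\eps)=\eps\,b(\infty)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
For $t\in[0,T]$, let $G(t)=F_T(t,0)$ and $D(t)=W(T)-W(t)$. Consider the positive operator
\[Lg(t)=k^2\int_t^T w(y)\int_y^T w(s)g(s)\,ds\,dy.\]
By~\eqref{eq:mono} we have $F_T(s,y+s)\ge G(s)$, so~\eqref{eq:F} yields
\[G\ge r(T)+\eps\,b(T)D+LG.\]
The operator $L$ maps $D^n/n!$ to $k^2D^{n+2}/(n+2)!$. Iterating the inequality and using $G\ge0$, we get
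\[G\ge\sum_{j\ge0}L^j\big(r(T)+\eps\,b(T)D\big)=r(T)\cosh(kD)+\frac\eps k\,b(T)\sinh(kD).\]
At $t=0$ this is the claimed inequality, because $G(0)=b(T)$ and $\eps/k=\rho^{-1/2}$. The last two assertions follow from $r(T)>0$ and $\sinh x\ge x$.
\end{proof}

\section{A priori estimates and the upper bound}\label{sec:upper}

The only loss in Proposition~\ref{prop:ineq} came from ignoring the shift $y+s$ in $F_T(s,y+s)$. We now bound the shifted term from above, for as long as red and blue points have comparable chances of being unmatched.

Throughout this section, $\eps\le\frac12$. By stability, red points with $m>t$ lie more than $t$ apart. This is the packing argument used for one colour in~\cite{HPPS}, and with Proposition~\ref{prop:identities} it gives
\begin{equation}\label{eq:packing}
p\,r(t)^2\le 1/t.
\end{equation}
Since $b(\infty)>0$, the continuous function $b/r$ starts at $1$ and tends to infinity. From now on we fix
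\[T\defeq\min\{t:b(t)=2r(t)\}.\]

\begin{proposition}\label{prop:shift}
There is an absolute constant $C$ such that $F_T(s,2s)\le C\,b(T)$ for all $s\in[0,T]$.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Write $W=W(T)$. For $y\le s$ we have $F_T(s,y+s)\le F_T(s,2s)$. Thus~\eqref{eq:F} at $t=0$ and Proposition~\ref{prop:shift} give
\[\tfrac12 b(T)=b(T)-r(T)\le\eps\,b(T)\big(W+\tfrac12CW^2\big).\]
So $x=\sqrt\eps\,W$ satisfies $2x+Cx^2\ge1$, and $x\ge 2c$ for some absolute constant $c>0$. On $[0,T]$ we have $p\,r/b\ge\frac14$, so that $-\log b(T)\ge W/4$ by~\eqref{eq:b}. We conclude that
\[\theta(\eps)\le b(T)^2\le e^{-W/2}\le e^{-c/\sqrt\eps}\le e^{-c\sqrt\rho}.\qedhere\]
\end{proof}

To prove Proposition~\ref{prop:shift}, we produce the shift by placing a red pair in front of the origin. The two lemmas below show that this has bounded cost at every scale. The first is a count on a circle, in the spirit of the cycle lemma. Let $V(t)\defeq p\int_0^t v(y)\,dy$ and $K\defeq e^{10}$.

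\begin{lemma}\label{lem:cycle}
For all $y>0$, $p\,v(y)\le\frac1{2y}$.
\end{lemma}

\begin{lemma}\label{lem:apriori}
If $1\le t\le T$, then $e^{-3}\le r(t)\sqrt t\le e$. If $1\le t\le T/K$, then $V(Kt)-V(t)\ge1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Let $\omega=\Pi\cap(0,\infty)$.

\noindent{\it Small scales.} Assume $s\le K$. If $\omega$ has no point in $(0,2K]$, then $\tau_\bb(\omega)=\tau_\bb^{2K}(\omega^{2K})$. Hence
\[b(T)\ge e^{-2K}F_T(0,2K)\ge e^{-2K}F_T(s,2s).\]

\noindent{\it Large scales.} Assume $s>K$ and $2Ks>T$. By Lemma~\ref{lem:apriori},
\[F_T(s,2s)\le r(s)\le e^4\sqrt{2K}\,r(T)\le e^4\sqrt{2K}\,b(T).\]

\noindent{\it Intermediate scales.} Assume $s>K$ and $2Ks\le T$. Let $N$ be the number of couples $(y,z)\in(2s,2Ks)\times(s/K,s)$ such that
\begin{itemize}
\item $y$ and $y+z$ are red points of $\omega$;
\item $\omega\cap(0,y)$ and $\omega^y\cap(0,z)$ are $\rr\rr$-blocks;
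\item $\tau_\rr(\omega^{y+z})>z$ and $\tau_\bb^{y+z}(\omega^{y+z})>T$.
\end{itemize}
For such a couple, Lemma~\ref{lem:glue} shows that $m(y)=z$ and $\tau_\bb(\omega)>T$. In particular $y$ determines $z$. The points $y$ that occur are red with $m(y)>s/K$, so they lie more than $s/K$ apart. Thus $N\le 2K^2$, and $N=0$ unless $\tau_\bb>T$. The Mecke formula gives
\[p^2\int_{2s}^{2Ks}\int_{s/K}^{s}v(y)v(z)F_T(z,y+z)\,dz\,dy=\mathbb E[N]\le 2K^2\,b(T).\]
On this domain $F_T(z,y+z)\ge F_T(s,2s)$, by~\eqref{eq:mono}. The left-hand side is therefore at least
\[\big(V(2Ks)-V(2s)\big)\big(V(s)-V(s/K)\big)F_T(s,2s),\]
and both differences are at least $1$ by Lemma~\ref{lem:apriori}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Consider the coloured Poisson process on a circle of length $y$, with the arc distance. Call a red point $x$ \emph{good} if cutting the circle at $x$ turns the other points into an $\rr\rr$-block in $(0,y)$. By the Mecke formula, the expected number of good points is $p\,y\,v(y)$.

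Let $x$ be good. By~\eqref{eq:block}, every other point $z$ is matched in the block, at a distance smaller than the length of either arc from $z$ to $x$. Closing up the circle therefore changes no $m(z)$ and creates no unstable pair. So $x$ is the only unmatched point of the stable matching of the circle. Consequently there is at most one good point, and there is none unless the number of points is odd. The latter event has probability $\frac12(1-e^{-2y})\le\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Let $1\le t\le T$. By~\eqref{eq:r},
\[-\log r(t)=V(t)+\eps\int_0^t w(y)\frac{b(y)}{r(y)}\,dy.\]
The last term lies in $[0,2]$, because $b\le2r$ on $[0,T]$ and $\eps W(T)<1$. Lemma~\ref{lem:cycle} and $v\le1$ give $V(t)\le\frac12\log t+1$, while~\eqref{eq:packing} gives $-\log r(t)\ge\frac12\log t-1$. Combining these facts,
\[\tfrac12\log t-1\le-\log r(t)\le\tfrac12\log t+3,\qquad \tfrac12\log t-3\le V(t)\le\tfrac12\log t+1.\]
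The first pair of bounds is the first claim. The second gives $V(Kt)-V(t)\ge\frac12\log K-4=1$ when $Kt\le T$.
\end{proof}

\paragraph{\bf Remark.} The question of~\cite{HMP} is not settled here for $d\ge2$. The bound $r\le b$ and the packing argument have analogues in every dimension, but Lemma~\ref{lem:split} does not, since a point no longer separates the space. On the line, we have not shown that $-\rho^{-1/2}\log\theta(\eps)$ converges as $\eps\to0$. By Theorem~\ref{thm:main}, its limit points lie in $[c,\pi]$.

\begin{thebibliography}{9}

\bibitem{BDG}
{\sc Bray, A.~J., Derrida, B., and Godr\`eche, C.}
Non-trivial algebraic decay in a soluble model of coarsening.
{\em Europhys. Lett. 27} (1994), 175--180.

\bibitem{GS}
{\sc Gale, D., and Shapley, L.~S.}
College admissions and the stability of marriage.
{\em Amer. Math. Monthly 69} (1962), 9--15.

\bibitem{HM}
{\sc H\"aggstr\"om, O., and Meester, R.}
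Nearest neighbor and hard sphere models in continuum percolation.
{\em Random Structures Algorithms 9} (1996), 295--315.

\bibitem{H}
{\sc Haslegrave, J.}
The ballistic annihilation threshold is positive.
Preprint, 2018.

\bibitem{HST}
{\sc Haslegrave, J., Sidoravicius, V., and Tournier, L.}
Three-speed ballistic annihilation: phase transition and universality.
{\em Selecta Math. (N.S.) 27} (2021). arXiv:1811.08709.

\bibitem{HMP}
{\sc Holroyd, A.~E., Martin, J.~B., and Peres, Y.}
Stable matchings in high dimensions via the Poisson-weighted infinite tree.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat. 56} (2020), 826--846.

\bibitem{HPPS}
{\sc Holroyd, A.~E., Pemantle, R., Peres, Y., and Schramm, O.}
Poisson matching.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat. 45} (2009), 266--287.

\bibitem{LP}
{\sc Last, G., and Penrose, M.}
{\em Lectures on the Poisson Process.}
Cambridge University Press, 2017.

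\bibitem{ST}
{\sc Sidoravicius, V., and Tournier, L.}
The ballistic annihilation threshold is $1/4$.
arXiv:1808.10731, 2018.

\end{thebibliography}

\end{document}
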